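# Second-order fluctuations and sharp rates for excursion volumes of random spherical harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marinucci and Wigman proved that the empirical process of a random spherical harmonic on $S^2$ converges uniformly to a Gaussian process of rank one. In every dimension, we find the exact order of the error in this theorem. We also identify a non-degenerate Gaussian process at a finer scale, with convergence in the optimal range of Sobolev spaces. For the excursion volume at a single level we prove an Edgeworth expansion in total variation. It gives the exact Berry–Esseen rate and constant at all levels other than $0$ and $\pm\sqrt{5/3}$. At level $0$, it replaces the known logarithmic Wasserstein rate by a polynomial rate in total variation.

## 1. Introduction

### 1.1 Setting

Fix $d\ge2$ and let $dx$ be the uniform probability measure on $S^d$. Let $Y_1,\dots,Y_N$ be a real orthonormal basis of the space $\mathcal H_\ell$ of spherical harmonics of degree $\ell$, so that $N\sim2\ell^{d-1}/(d-1)!$. The vectors $e_x=N^{-1/2}(Y_1(x),\dots,Y_N(x))$ satisfy
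$$|e_x|=1,\qquad \int e_x\,dx=0,\qquad \int e_xe_x^{\top}dx=\mathrm{Id}/N .$$
Let $\xi$ be a standard Gaussian vector in $\mathbb R^N$. The random spherical harmonic and its empirical distribution function are
$$T(x)=\langle\xi,e_x\rangle,\qquad F_\ell(z)=\int\mathbf 1\{T(x)\le z\}\,dx .$$
Let $Z$ be a standard normal variable, with density $\phi$ and distribution function $\Phi$. Put
$$X_\ell=\sqrt{2N}\,(F_\ell-\Phi),\qquad W_\ell(z)=\frac{F_\ell(z)-\Phi(z)}{\sqrt{\operatorname{Var}F_\ell(z)}} .$$
Expanding the indicator in Hermite polynomials gives
$$F_\ell(z)-\Phi(z)=\sum_{q\ge2}b_q(z)h_q,\qquad h_q=\int H_q(T(x))\,dx,\qquad b_q=-\frac{H_{q-1}\phi}{q!}=\frac{(-1)^q\Phi^{(q)}}{q!}.\tag{1}$$
Here $h_2=|\xi|^2/N-1$, and $h_q=0$ when $q$ and $\ell$ are both odd.

### 1.2 Previous results

- Marinucci and Wigman [MW1] proved for $d=2$ that $X_\ell\Rightarrow z\phi(z)Z$ in the uniform norm. This is the theorem we improve.
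- For $d\ge2$ and fixed $z\ne0$, Marinucci and Rossi [MR] proved the Wasserstein bound $d_W(W_\ell(z),Z)=O(\ell^{-1/2})$.
- For $z=0$ (the *defect*) and even $\ell$, the variance and central limit theorem on $S^2$ are in [MW2, MW3]. Rossi [R] proved $d_W(W_\ell(0),Z)=O((\log\ell)^{-1/4})$ for all $d\ge2$.
- Caramellino, Giorgio and Rossi [CGR] obtained the total variation rate $O(\ell^{-1/2+\epsilon})$ for $\int\varphi(T)\,dx$ when $\varphi$ is smooth and has Hermite rank two. They explicitly leave the indicator function open, and note the lack of information on optimal rates.
- Malliavin differentiability of excursion volumes is proved in [MRZ, M]. Variance asymptotics for $L^2$-normalised waves are in [G+]. The total variation Edgeworth expansions of [Ma] concern finite sums of chaoses, so they do not cover (1).

### 1.3 New results

Let $Q=\{3,4,5,\dots\}$ if $d\ge3$, and $Q=\{3,5,6,7,\dots\}$ if $d=2$. Define
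$$\mathcal R_\ell=\sum_{q\in Q}b_qh_q=\begin{cases}F_\ell-\Phi-b_2h_2,&d\ge3,\\ F_\ell-\Phi-b_2h_2-b_4h_4,&d=2.\end{cases}$$
Let $j(r)=\Gamma(d/2)(2/r)^{d/2-1}J_{d/2-1}(r)$, and let $Z_2,Z_3,\dots$ be independent standard normals. Set
$$c_q=\frac{2|S^{d-1}|}{|S^d|}\int_0^\infty j(r)^qr^{d-1}dr,\qquad \mathbb G=\sum_{q\in Q}\sqrt{q!\,c_q}\;Z_q\,b_q .$$
Limits involving $\mathbb G$ are taken along even $\ell$ or along odd $\ell$. In the odd case, the terms with odd $q$ are omitted from $\mathbb G$.

For $s\ge1$, let $\mathbb H^s$ be the Hilbert space of functions on $\mathbb R$ with norm
$$\|f\|_{\mathbb H^s}^2=\|f\|_{H^s}^2+\|zf'(z)\|_{L^2}^2 .$$
This norm controls both $\|f\|_\infty$ and $\|f'\|_{L^1}$.

**Theorem A.** Let $d\ge2$ and $1\le s<(d+1)/2$.

1. In $\mathbb R\times\mathbb H^s$,
$$\big(\sqrt{N/2}\,h_2,\ \ell^{d/2}\mathcal R_\ell\big)\Rightarrow(Z_2,\mathbb G).$$
For $d=2$ this holds jointly with $\ell h_4/\sqrt{\log\ell}\Rightarrow(6/\pi)Z_4$. In particular, $X_\ell\Rightarrow z\phi(z)Z$ in $\mathbb H^s$.
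2. The range of $s$ is optimal: $\ell^{d/2}\mathcal R_\ell$ is not bounded in probability in $H^{(d+1)/2}$.
3. In the even case, $(\mathbb G(z_1),\dots,\mathbb G(z_n))$ has invertible covariance for all distinct $z_1,\dots,z_n$.
4. For the 1-Wasserstein distance $\mathcal W$ on $(C_0(\mathbb R),\|\cdot\|_\infty)$,
$$\mathcal W\big(X_\ell,\ z\phi(z)Z\big)\asymp\begin{cases}\sqrt{(\log\ell)/\ell},&d=2,\\ \ell^{-1/2},&d\ge3.\end{cases}$$

The rank-one limit records only the fluctuation of $\|T\|_{L^2}$. Normalising the eigenfunction removes it.

**Corollary B.** Let $\widetilde F_\ell$ be the empirical distribution function of $\widetilde T=T/\|T\|_{L^2}$, and let $1\le s<(d+1)/2$. If $d\ge3$, then
$$\ell^{d/2}(\widetilde F_\ell-\Phi)\Rightarrow\mathbb G\quad\text{in }\mathbb H^s .$$
If $d=2$ and $\gamma_\ell=\int\widetilde T^4dx-3$, then in $\mathbb H^s$
$$\frac{\ell}{\sqrt{\log\ell}}(\widetilde F_\ell-\Phi)\Rightarrow\frac{H_3\phi}{4\pi}Z,\qquad \ell(\widetilde F_\ell-\Phi-\gamma_\ell b_4)\Rightarrow\mathbb G .$$

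This gives limit laws for both the Kolmogorov and the total variation distance between the value distribution of $\widetilde T$ and the Gaussian.

Our main quantitative result is the following.

**Theorem C.** Let $d\ge2$ and $z_0>0$. There is $C=C(d,z_0)$ with the following property for all large $\ell$. Let $|z|\le z_0$, assume that $\ell$ is even or that $|z|\ge\ell^{-1/2}$, and put
$$\kappa=\operatorname{sgn}(z)\,\frac{5-3z^2}{\sqrt{2N}}\qquad(\operatorname{sgn}0=0).$$
If $\psi$ is Borel with $|\psi|\le1$, or is 1-Lipschitz, then
$$\Big|\mathbb E\psi(W_\ell(z))-\mathbb E\Big[\psi(Z)\Big(1+\frac\kappa6H_3(Z)\Big)\Big]\Big|\le\frac{C(\log\ell)^C}{\sqrt N\,(1+|z|\sqrt\ell)}.\tag{2}$$
Consequently, for fixed $z\ne0$,
$$\begin{aligned}d_{TV}(W_\ell(z),Z)&=\frac{(1+4e^{-3/2})\,|3z^2-5|}{12\sqrt{\pi N}}+O\big(\ell^{-d/2}\log^C\ell\big),\\ d_W(W_\ell(z),Z)&=\frac{|3z^2-5|}{3\sqrt{\pi eN}}+O\big(\ell^{-d/2}\log^C\ell\big).\end{aligned}\tag{3}$$
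Along even $\ell$,
$$\sup_{|z|\le z_0}(d_{TV}+d_W)(W_\ell(z),Z)=O\big(\ell^{-(d-1)/2}\log^C\ell\big).\tag{4}$$

Thus the exact rate is $\ell^{-(d-1)/2}$ for $z\notin\{0,\pm\sqrt{5/3}\}$. This settles the indicator case left open in [CGR], and improves the exponent of [MR] for every $d\ge3$. At $z=0$, (4) improves Rossi's logarithmic rate to a power of $\ell$, and also holds in total variation. We do not claim that our bounds at $0$ and $\pm\sqrt{5/3}$ are optimal.

**Methods.** Theorem A combines the asymptotic normality of the $h_q$, known from [MW3, MR, R], with the decay in $q$ of the moments of the covariance. That decay was used for Malliavin regularity in [MRZ, M].

Theorem C uses the Stein approach to Edgeworth terms of [NP2], and Chatterjee's idea [C] of controlling a Stein kernel by the operator norm of a Hessian. To handle the discontinuous indicator, we decompose it into frequencies, as in Berman's treatment of local times [Be]. The main new estimates are Propositions 3 and 4.

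**Notation.** Throughout, $\ell$ is large and constants depend only on $d,s,z_0$. We write $A\lesssim B$ for $A\le CB$, and $A\lessapprox B$ for $A\le C(\log\ell)^CB$. For a random vector or matrix, $\|M\|_p=(\mathbb E\|M\|^p)^{1/p}$, where $\|M\|$ is the Euclidean or operator norm. We put
$$\eta=\ell^{-d/2}N^{-1/2}.$$

## 2. Covariance estimates

The covariance is $\rho(x,y)=\langle e_x,e_y\rangle=G_\ell(x\cdot y)$, where $G_\ell$ is the Gegenbauer polynomial with $G_\ell(1)=1$. Let $\theta(x,y)\in[0,\pi/2]$ be the distance from $y$ to $\{x,-x\}$. We use two classical facts [S, Theorems 7.32.2 and 8.1.1]:

- $|G_\ell(\cos\theta)|\lesssim(\ell\theta)^{-(d-1)/2}$ for $0<\theta\le\pi/2$;
- $G_\ell(\cos(r/\ell))\to j(r)$, locally uniformly in $r\in\mathbb C$.

We have $j(r)=1-r^2/(2d)+O(r^4)$, and $|j(r)|<1$ for $r>0$. So the second fact gives $|\rho|\le1-c\ell^2\theta^2$ on any bounded range of $\ell\theta$. Combined with the first fact, this yields
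$$|\rho(x,y)|\le(1+c\ell^2\theta^2)^{-(d-1)/4}.\tag{5}$$
Since $|e_x-e_y|^2=2-2\rho$, it follows that
$$\operatorname{meas}\{y:|e_x-e_y|\le\delta\}\lesssim(\delta/\ell)^d\qquad(0<\delta\le1).\tag{6}$$

Let $m_q=\int\rho(x,y)^q\,dy$. The $h_q$ are orthogonal, $\mathbb Eh_q^2=q!\,m_q$, and $m_2=1/N$. We quote two known asymptotics ([MW1, Lemma A.1], [MW3], [MR, §1.1]):

- along even $\ell$, $\ell^dm_3\to c_3$, with $c_3=2/(\pi\sqrt3)$ for $d=2$ and $c_3=1$ for $d=3$;
- for $d=2$, $m_4\sim\frac{3}{2\pi^2}\ell^{-2}\log\ell$.

**Lemma 1.** Uniformly in $q\in Q$, we have $m_q\lesssim\ell^{-d}q^{-d/2}$ and $c_q\asymp q^{-d/2}$. For fixed $q\in Q$, $\ell^dm_q\to c_q$ along those $\ell$ for which $q\ell$ is even.

*Proof.* The cases $q=3$, $d\in\{2,3\}$ were just quoted. In all other cases $q(d-1)>2d$, and (5) gives
$$\ell^dm_q\lesssim\int_0^\infty(1+cr^2)^{-q(d-1)/4}r^{d-1}dr\lesssim q^{-d/2}.$$
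Dominated convergence gives $\ell^dm_q\to c_q$. Laplace's method shows that $q^{d/2}c_q$ has a positive limit as $q\to\infty$.

It remains to show that each $c_q$ is positive. We use the random walk interpretation of [GMT]. Let $\mu$ be the uniform probability measure on $S^{d-1}$. Its Fourier transform is $j(|\cdot|)$, so $c_q$ is a positive multiple of the value at $0$ of the continuous density of $\mu^{*q}$. The density of $\mu*\mu$ is $C|y|^{-1}(4-|y|^2)^{(d-3)/2}$ on $\{|y|<2\}$. It has a positive lower bound on $\{|y|\le3/2\}$, and convolution with $\mu$ preserves this property. ∎

In particular, for all $d\ge2$,
$$m_q\lesssim q^{-1}\ell^{-d}\log\ell\qquad(q\ge3).\tag{7}$$

For integers $a,b\ge1$ and a bounded function $g$ on $S^d$, define the $N^a\times N^b$ matrix
$$A_{a,b}(g)=\int g(x)\,e_x^{\otimes a}(e_x^{\otimes b})^\top dx .$$

**Lemma 2.** We always have $\|A_{a,b}(g)\|\le\|g\|_\infty/N$. If $\max(a,b)\ge3$, then $\|A_{a,b}(g)\|\lessapprox\eta\|g\|_\infty$. Also $\|A_{1,2}(1)\|=\|A_{2,1}(1)\|\lesssim\eta$.

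*Proof.* Define $\mathcal E_a:(\mathbb R^N)^{\otimes a}\to L^2(S^d)$ by $\mathcal E_av(x)=\langle v,e_x^{\otimes a}\rangle$. Then $A_{a,b}(g)=\mathcal E_a^*g\,\mathcal E_b$, and $K_a=\mathcal E_a\mathcal E_a^*$ is the integral operator with kernel $\rho^a$. Hence
$$\|A_{a,b}(g)\|\le\|g\|_\infty\|K_a\|^{1/2}\|K_b\|^{1/2}.$$
The operator $NK_1$ is a projection, and Schur's test gives $\|K_a\|\le\int|\rho|^ady$. So $\|K_a\|\le1/N$ for all $a$. By (5), we also get $\|K_a\|\lesssim\ell^{-d}\log\ell$ for $a\ge3$, except when $(d,a)=(2,3)$.

In that case, the Funk–Hecke formula shows that the eigenvalues of $K_3$ are $\frac12\int_{-1}^1P_\ell^3P_k$, where the $P_k$ are Legendre polynomials. For $k\ge\ell/2$, Hölder's inequality and the asymptotics of $m_4$ bound them by $C\ell^{-2}\log\ell$.

For $k<\ell/2$, the product $P_\ell P_k$ is a convex combination of the $P_n$ with $|n-\ell|\le k$, by Adams' linearisation formula. For these $n$, [MW1, Lemma A.1] gives
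$$\frac12\int_{-1}^1P_\ell^2P_n=\begin{pmatrix}\ell&\ell&n\\0&0&0\end{pmatrix}^2\lesssim\frac1{n\sqrt{4\ell^2-n^2}}\lesssim\ell^{-2}.$$
So $\|K_3\|\lesssim\ell^{-2}\log\ell$, and the first two claims follow.

Finally, $K_2$ acts on $\mathcal H_\ell$ as the scalar $m_3$, again by Funk–Hecke. Therefore $\|A_{1,2}(1)\|^2=\|\mathcal E_1^*K_2\mathcal E_1\|=m_3/N\lesssim\eta^2$. ∎

## 3. Proofs of Theorem A and Corollary B

**Part 1.** We first recall why the $h_q$ are asymptotically independent and normal. The variable $h_q$ is the multiple Wiener integral of $\int e_x^{\otimes q}dx$, a tensor of norm $\sqrt{m_q}$. For $1\le r<q$, the $r$-th contraction of this tensor with itself is $AA^\top$, where $A=A_{q-r,r}(1)$. Its Hilbert–Schmidt norm is at most $\|A\|\sqrt{m_q}$.

By Section 2, $\|A\|/\sqrt{m_q}\to0$ when $q\ell$ is even. Indeed $\|A\|\lessapprox\eta$ unless $(q,r)$ is $(2,1)$ or $(4,2)$, and in those two cases $\|A\|\le1/N=o(\sqrt{m_q})$. For normalised multiple integrals of distinct orders, vanishing contractions imply joint convergence to independent normals (Nualart–Peccati and Peccati–Tudor; see [NP1, Theorems 5.2.7 and 6.2.3]). So any finite family of the $h_q/\sqrt{q!\,m_q}$ converges to the corresponding $Z_q$.

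Next we estimate the coefficients. Up to a fixed constant, $|\widehat{b_q}(t)|=|t|^{q-1}e^{-t^2/2}/q!$. Hence, for every fixed $s\ge1$,
$$q!\,\|b_q\|_{H^s}^2\asymp\frac{\Gamma(q+s-\frac12)}{q!}\asymp q^{s-3/2}.\tag{8}$$
Similarly,
$$q!\,\|zb_q'\|_{L^2}^2\asymp\frac1{q!}\int(q-t^2)^2t^{2q-2}e^{-t^2}dt=\frac{(q-\frac14)\Gamma(q-\frac12)}{q!}\asymp q^{-1/2}.$$
By orthogonality and Lemma 1, for $n\ge4$ and $1\le s<(d+1)/2$,
$$\mathbb E\Big\|\ell^{d/2}\sum_{q>n}b_qh_q\Big\|_{\mathbb H^s}^2\lesssim\sum_{q>n}q^{s-3/2-d/2}\lesssim n^{s-(d+1)/2}.\tag{9}$$
The tail of the series for $\mathbb G$ obeys the same bound.

So the series (1) converges in $L^2(\Omega;\mathbb H^s)$. Almost surely, its sum agrees with $F_\ell-\Phi$ at all rational points, and hence everywhere by right-continuity. The finite partial sums converge in law, and (9) is uniform in $\ell$. This proves Part 1. The constant $6/\pi$ comes from $24m_4\sim36\pi^{-2}\ell^{-2}\log\ell$.

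**Part 2.** The $H^{(d+1)/2}$ norm is lower semicontinuous on $\mathbb H^1$. So boundedness in probability would imply that $\mathbb G\in H^{(d+1)/2}$ almost surely. Fernique's theorem would then give $\mathbb E\|\mathbb G\|_{H^{(d+1)/2}}^2<\infty$. By (8) and Lemma 1, this expectation is at least $c\sum_{q\ge6,\ q\text{ even}}q^{-1}=\infty$.

**Part 3.** Suppose that $\sum_ia_i\mathbb G(z_i)=0$ almost surely. Since $c_q>0$, we get $\sum_ia_ib_q(z_i)=0$ for all $q\ge5$. So the step function $\sum_ia_i\mathbf 1_{(-\infty,z_i]}$ has a finite Hermite expansion, and equals a polynomial almost everywhere. Hence every $a_i$ is zero.

**Part 4.** Let $r_\ell$ be the claimed rate, and put $\chi=\sqrt{N/2}\,h_2$. Then
$$X_\ell=-z\phi(z)\chi+\Delta_\ell,\qquad\Delta_\ell=\sqrt{2N}\sum_{q\ge3}b_qh_q .$$
By (9) and the estimates for $m_3$ and $m_4$, we have $\mathbb E\sup_z|\Delta_\ell(z)|\lesssim r_\ell$. The variable $\chi$ is a standardised sum of $N$ independent squared normals, so $d_W(\chi,Z)\lesssim N^{-1/2}\lesssim r_\ell$. This gives the upper bound.

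For the lower bound, let $p(f)$ be the uniform distance from $f$ to the line $\mathbb Rb_2$. This seminorm is 1-Lipschitz and vanishes at $z\phi(z)Z$. So the Wasserstein distance is at least $\mathbb Ep(X_\ell)=\mathbb Ep(\Delta_\ell)$. By Part 1, $p(\Delta_\ell)/r_\ell$ converges in law along each parity. The limit is not identically zero, because $b_4\notin\mathbb Rb_2$ and $Z_4$ is independent of the other $Z_q$. Fatou's lemma finishes the proof. ∎

**Proof of Corollary B.** Let $R=\|T\|_{L^2}=\sqrt{1+h_2}$, so that $\widetilde F_\ell(z)=F_\ell(Rz)$. The heat equation and Taylor's formula give, as $h\to0$,
$$\Phi\big(\cdot/\sqrt{1+h}\big)-\Phi=hb_2+3h^2b_4+O(|h|^3)\quad\text{in }\mathbb H^s .$$
Therefore
$$F_\ell-\Phi(\cdot/R)=\sum_{q\ge3}b_qh_q-3h_2^2b_4+O_P(N^{-3/2}).\tag{10}$$
The function $\widetilde F_\ell-\Phi$ is the left side of (10) evaluated at $Rz$. The map $(R,f)\mapsto f(R\,\cdot)$ is jointly continuous on $(0,\infty)\times\mathbb H^s$, and $R\to1$ in probability.

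If $d\ge3$, then $h_2^2=O_P(1/N)=o_P(\ell^{-d/2})$, and the claim follows from Theorem A.

If $d=2$, use the identity $h_4-3h_2^2=R^4\gamma_\ell$. It gives $\ell\gamma_\ell/\sqrt{\log\ell}\Rightarrow(6/\pi)Z_4$, and turns the right side of (10) into $\mathcal R_\ell+R^4\gamma_\ell b_4+O_P(\ell^{-3/2})$. Since $R^4b_4(R\,\cdot)-b_4=O_P(\ell^{-1/2})$, both claims follow. ∎

## 4. A random matrix estimate

We use three standard inequalities. Below, $\xi'$ is an independent copy of $\xi$.

**(I)** (Maurey–Pisier [P].) Let $M$ be a smooth map from $\mathbb R^N$ to a finite-dimensional normed space, whose derivative has polynomial growth. For $p\ge1$,
$$\|M(\xi)-\mathbb EM(\xi)\|_p\le\frac\pi2\Big\|\sum_i\xi_i'\,\partial_iM(\xi)\Big\|_p .$$

**(II)** (Matrix Gaussian series [T, §4.1].) For deterministic $n_1\times n_2$ matrices $M_i$,
$$\Big\|\sum_i\xi_i'M_i\Big\|_2^2\le C\log(n_1+n_2)\,\max\Big(\Big\|\sum_iM_iM_i^\top\Big\|,\Big\|\sum_iM_i^\top M_i\Big\|\Big).$$

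**(III)** (Noncommutative Khintchine inequality; see [Bu].) For deterministic symmetric matrices $M_i$, independent uniform signs $\epsilon_i$ and integers $k\ge1$,
$$\mathbb E\operatorname{tr}\Big(\sum_i\epsilon_iM_i\Big)^{2k}\le(2k)^k\operatorname{tr}\Big(\sum_iM_i^2\Big)^k .$$

For $t\ge0$ and $\alpha\in\mathbb R$, let $g(y)=\sin(ty-\alpha)+e^{-t^2/2}\sin\alpha$, so that $\mathbb Eg(Z)=0$. Define
$$B_{t,\alpha}=A_{1,1}(g(T))=\int g(T(x))\,e_xe_x^\top dx .$$

**Proposition 3.** Uniformly in $t\ge0$ and $\alpha\in\mathbb R$,
$$\|B_{t,\alpha}\|_2\lessapprox\eta+\frac{t^2e^{-t^2/2}|\sin\alpha|}{N}.$$

*Proof.* **Low frequencies: $t\le4d\log\ell$.** We iterate (II), as is done for matrix chaoses in [HP]. Stacking the matrices $\partial_iA_{a,b}(g(T))$, $1\le i\le N$, vertically gives $A_{a+1,b}(g'(T))$. Stacking them horizontally gives $A_{a,b+1}(g'(T))$. So for $a,b\le2$, (I) and (II) give
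$$\|A_{a,b}(g(T))\|_2\lessapprox|\mathbb Eg(Z)|\,\|A_{a,b}(1)\|+\|A_{a+1,b}(g'(T))\|_2+\|A_{a,b+1}(g'(T))\|_2 .$$
The same holds with $g$ replaced by any of its derivatives.

Apply this at $(1,1)$, then at $(1,2)$ and $(2,1)$, and then at $(2,2)$. Bound every term with an index equal to $3$ by Lemma 2. The mean term at $(1,1)$ vanishes. By Lemma 2, the mean terms at $(1,2)$ and $(2,1)$ are $O(t\eta)$, and the one at $(2,2)$ is at most $|\mathbb Eg''(Z)|/N$. Thus
$$\|B_{t,\alpha}\|_2\lessapprox(t+t^2+t^3)\eta+|\mathbb Eg''(Z)|/N .$$
Since $\mathbb Eg''(Z)=t^2e^{-t^2/2}\sin\alpha$ and $t\lesssim\log\ell$, the claim follows.

**High frequencies: $t>4d\log\ell$.** Here we compare the phases $tT(x)$ at separated points with independent uniform phases.

Let $k=\lceil\log\ell\rceil$. Let $\mathcal X\subset S^d$ be a maximal set whose distinct points satisfy $\theta(x,y)\ge C_1k^2/\ell$. For $C_1$ large, (5) gives $|\rho(x,y)|\le1/(4k)$ for distinct $x,y\in\mathcal X$. Maximality gives $n:=|\mathcal X|\gtrsim(\ell/k^2)^d$. We claim that
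$$\Big\|\sum_{x\in\mathcal X}e_xe_x^\top\Big\|\lesssim\ell^d/N.\tag{11}$$
Let $f(y)=\langle v,e_y\rangle$. By Funk–Hecke, the mean of $f$ over the cap of radius $c/\ell$ about $x$ equals $f(x)$ times the mean of $\rho(x,\cdot)$ over that cap. The latter is at least $1/2$ for small $c$. Hence $f(x)^2\lesssim\ell^d\int_{\rm cap}f^2$. The caps are disjoint and $\int f^2=|v|^2/N$, which proves (11).

Let $\vartheta_x$ be independent and uniform on $[0,2\pi]$, and put
$$S=\frac1n\sum_{x\in\mathcal X}\sin(tT(x)-\alpha)\,e_xe_x^\top,\qquad S'=\frac1n\sum_{x\in\mathcal X}\sin(\vartheta_x-\alpha)\,e_xe_x^\top .$$
If $\nu\in\mathbb Z^{\mathcal X}\setminus\{0\}$ has at most $2k$ nonzero entries, then
$$\operatorname{Var}\sum_x\nu_xT(x)\ge\sum_x\nu_x^2-\frac1{4k}\Big(\sum_x|\nu_x|\Big)^2\ge\frac12 .$$
So $|\mathbb Ee^{it\sum\nu_xT(x)}|\le e^{-t^2/4}$, whereas $\mathbb Ee^{i\sum\nu_x\vartheta_x}=0$. For $\nu=0$, both expectations equal $1$.

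Expand the traces of $S^{2k}$ and $(S')^{2k}$, and write each sine in terms of exponentials. A product of the projections $e_xe_x^\top$ has trace of modulus at most $1$. Therefore
$$\big|\mathbb E\operatorname{tr}S^{2k}-\mathbb E\operatorname{tr}(S')^{2k}\big|\le e^{-t^2/4}.$$
The variables $\sin(\vartheta_x-\alpha)$ are independent, symmetric and bounded by $1$. Conditioning on their moduli and applying (III) and (11) gives
$$\mathbb E\operatorname{tr}(S')^{2k}\le N\Big(\frac{Ck\ell^d}{n^2N}\Big)^k .$$
Since $N^{1/(2k)}\lesssim1$ and $t^2/(8k)\ge d^2\log\ell$, we conclude that
$$\|S\|_2\le\big(\mathbb E\operatorname{tr}S^{2k}\big)^{1/(2k)}\lesssim\Big(\frac{k\ell^d}{n^2N}\Big)^{1/2}+e^{-t^2/(8k)}\lessapprox\eta .$$

The same bound holds for every rotation of $\mathcal X$. The average of $S$ over all rotations of $\mathcal X$ is $B_{t,\alpha}-e^{-t^2/2}\sin\alpha\,\mathrm{Id}/N$. The last term is $O(\eta)$, so Minkowski's inequality finishes the proof. ∎

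## 5. Concentration of the Stein kernel

Fix $|z|\le z_0$ and write $b_q=b_q(z)$. Fourier inversion gives
$$H_k(z)\phi(z)=\frac1\pi\operatorname{Re}\int_0^\infty(ir)^ke^{-irz-r^2/2}dr.\tag{12}$$
Taking absolute values and using Stirling's formula, we obtain
$$q!\,b_q^2\lesssim q^{-3/2}.\tag{13}$$

Let $v_k=\int H_k(T(x))e_x\,dx$. These random vectors are orthogonal in $L^2(\Omega;\mathbb R^N)$. Writing $\nabla$ for the gradient in $\xi$, we have
$$v_0=0,\qquad v_1=\xi/N,\qquad\mathbb E|v_k|^2=k!\,m_{k+1},\qquad\nabla h_q=qv_{q-1}.$$
For $0\le\tau\le1$, define
$$D_\tau=\sum_{q\ge3}qb_q\tau^{q-1}v_{q-1},\qquad D=D_1,\qquad U=\int_0^1D_\tau\,d\tau=\sum_{q\ge3}b_qv_{q-1}.$$
By (7) and (13), these series converge in $L^2$, with norms $\lessapprox\ell^{-d/2}$. Put
$$\Lambda=\eta+|z|/N .$$

**Proposition 4.** $\ \mathbb E\big|\langle D,U\rangle-\mathbb E\langle D,U\rangle\big|\lessapprox\ell^{-d/2}\Lambda$.

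*Proof.* **Step 1: frequency decomposition.** For $t\ge0$ and $\alpha\in\mathbb R$, let
$$V_{t,\alpha}=\int\cos(tT(x)-\alpha)\,e_x\,dx-te^{-t^2/2}\sin\alpha\,\frac\xi N=\operatorname{Re}\sum_{k\ge2}e^{-i\alpha-t^2/2}\frac{(it)^k}{k!}v_k .$$
The Jacobian of $V_{t,\alpha}$ in $\xi$ is $-tB_{t,\alpha}$. By (7),
$$\|V_{t,\alpha}\|_2^2\lessapprox\ell^{-d}e^{-t^2}\sum_{k\ge0}\frac{t^{2k}}{(k+1)!}\lesssim\frac{\ell^{-d}}{(1+t)^2}.\tag{14}$$
Comparing chaos components with the help of (12), we find that for $\tau<1$
$$D_\tau=-\frac1\pi\int_0^\infty e^{-r^2(1-\tau^2)/2}\,V_{r\tau,\,rz}\,dr.\tag{15}$$

**Step 2: truncation.** Let $\tau_0=1-\ell^{-8d}$. Since $(1-\tau_0^{q-1})^2\le(q(1-\tau_0))^{1/4}$, (7) and (13) give
$$\|D-D_{\tau_0}\|_2^2\le\ell^{-2d}\sum_{q\ge3}q^{5/4}\,q!\,b_q^2m_q\lesssim\ell^{-2d}.$$
For $\tau\le\tau_0$, let $D_\tau^\circ$ be the integral (15) restricted to $r\le r_\tau:=(1-\tau^2)^{-1/2}\log\ell$. Then $\|D_\tau-D_\tau^\circ\|_2\lesssim\ell^{4d}e^{-(\log\ell)^2/2}$.

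It follows that $D^\circ=D_{\tau_0}^\circ$ and $U^\circ=\int_0^{\tau_0}D_\tau^\circ d\tau$ are within $O(\ell^{-d})$ of $D$ and $U$ in $L^2$. Since $\ell^{-d}\lesssim\Lambda$, it suffices to prove the proposition for $\langle D^\circ,U^\circ\rangle$.

Every pair $(t,\alpha)=(r\tau,rz)$ occurring in $D^\circ$ or $U^\circ$ satisfies
$$t\le\ell^{5d},\qquad|\alpha|\le|z|(t+\log\ell).\tag{16}$$
The second inequality holds because $r^2=t^2+r^2(1-\tau^2)$. For such pairs, Proposition 3 gives $\|B_{t,\alpha}\|_2\lessapprox\Lambda$.

**Step 3: a pair of frequencies.** Let $(t,\alpha)$ and $(u,\beta)$ both satisfy (16), and let $Y=\langle V_{t,\alpha},V_{u,\beta}\rangle$. We claim that
$$\mathbb E|Y-\mathbb EY|\lessapprox\ell^{-d/2}\Lambda\,\frac{1+u}{1+t}.\tag{17}$$

*Case 1: $t\le(1+u)\log\ell$.* We have $\nabla Y=-tB_{t,\alpha}V_{u,\beta}-uB_{u,\beta}V_{t,\alpha}$. By (I) with $p=1$, the Cauchy–Schwarz inequality and (14),
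$$\mathbb E|Y-\mathbb EY|\lesssim\mathbb E|\nabla Y|\lessapprox\ell^{-d/2}\Lambda\Big(\frac t{1+u}+\frac u{1+t}\Big).$$
In this case $\frac t{1+u}\le\log\ell\le2(\log\ell)^2\frac{1+u}{1+t}$, so (17) follows.

*Case 2: $t>(1+u)\log\ell$.* Put
$$w(x)=\langle V_{u,\beta},e_x\rangle,\qquad I=\int e^{itT(x)}w(x)\,dx .$$
Then
$$Y=\operatorname{Re}(e^{-i\alpha}I)-te^{-t^2/2}\sin\alpha\,\langle\xi,V_{u,\beta}\rangle/N .$$
Since $t>\log\ell$, the $L^1$ norm of the last term decays faster than any power of $\ell$. With $\zeta=t(e_x-e_y)$,
$$\mathbb E|I|^2=\iint\mathbb E\big[e^{i\langle\xi,\zeta\rangle}w(x)w(y)\big]\,dx\,dy .$$

As a function of $\xi$, $w(x)$ is entire. By the definition of $V_{u,\beta}$, its value at $\xi+i\zeta$ has modulus at most $e^{u|\zeta|}+|T(x)|+|\zeta|$. Apply the contour shift
$$\mathbb E[e^{i\langle\xi,\zeta\rangle}\Psi(\xi)]=e^{-|\zeta|^2/2}\,\mathbb E\Psi(\xi+i\zeta)$$
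to $\Psi=w(x)w(y)$. This gives
$$\big|\mathbb E\big[e^{i\langle\xi,\zeta\rangle}w(x)w(y)\big]\big|\lesssim\exp\big(-|\zeta|^2/2+2(1+u)|\zeta|\big).$$
So the pairs with $|\zeta|\ge(1+u)\log\ell$ contribute $O(e^{-(\log\ell)^2/4})$.

The remaining pairs satisfy $|e_x-e_y|\le\delta:=(1+u)(\log\ell)/t<1$. Use $2|w(x)w(y)|\le w(x)^2+w(y)^2$ and $\int w^2dx=|V_{u,\beta}|^2/N$. By (6), (14) and $\delta^d\le\delta^2$, these pairs contribute
$$\lesssim\frac{\delta^2}{\ell^d}\cdot\frac{\mathbb E|V_{u,\beta}|^2}{N}\lessapprox\frac{\ell^{-d}\eta^2}{t^2}.$$
Since $t\le\ell^{5d}$, the rapidly decaying errors can be absorbed. Hence $\mathbb E|Y|\lessapprox\ell^{-d/2}\eta/t$, which implies (17).

**Step 4: integration.** Insert the integrals defining $D^\circ$ and $U^\circ$ into $\langle D^\circ,U^\circ\rangle$, and apply (17). The bound $\ell^{-d/2}\Lambda$ is multiplied by the two factors
$$\int_0^{r_{\tau_0}}\frac{dr}{1+r\tau_0}\lesssim\log\ell$$
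and
$$\int_0^{\tau_0}\!\!\int_0^\infty(1+r)e^{-r^2(1-\tau^2)/2}dr\,d\tau\lesssim\int_0^{\tau_0}\frac{d\tau}{1-\tau}\lesssim\log\ell .$$
This proves the proposition. ∎

## 6. Proof of Theorem C

Write $F=F_\ell(z)$, $W=W_\ell(z)$, $\sigma^2=\operatorname{Var}F$ and $\varepsilon=(1+|z|\sqrt\ell)^{-1}$.

We have $\sigma^2\ge2b_2^2/N+6b_3^2m_3$ and $|b_2|\asymp|z|$. If $|z|<\ell^{-1/2}$, then $\ell$ is even by assumption, so $b_3^2m_3\gtrsim\ell^{-d}$. In all cases $\sigma\gtrsim|z|N^{-1/2}+\ell^{-d/2}$. Therefore
$$\ell^{-d/2}\lesssim\varepsilon\sigma,\qquad\Lambda\lesssim\sigma N^{-1/2}.\tag{18}$$

**Step 1: the Stein kernel.** Since the series for $D$ converges in $L^2$, $F$ belongs to the Gaussian Sobolev space $\mathbb D^{1,2}$. With $\mathcal L$ the Ornstein–Uhlenbeck generator,
$$\nabla F=2b_2\xi/N+D,\qquad-\nabla\mathcal L^{-1}F=b_2\xi/N+U .$$
The inner product of these vectors is
$$\Theta=\frac{2b_2^2}{N}(1+h_2)+\frac{b_2}N\langle\xi,D+2U\rangle+\langle D,U\rangle.\tag{19}$$
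Gaussian integration by parts [NP1, Theorem 2.9.1] states that, for $f\in C^1$ with bounded derivative,
$$\mathbb E[Wf(W)]=\mathbb E[f'(W)\,\Theta/\sigma^2].\tag{20}$$
In particular $\mathbb E\Theta=\sigma^2$.

**Step 2: the cross term.** The Hermite recurrence gives $\langle\xi,v_{q-1}\rangle=h_q+(q-1)h_{q-2}$, and $h_1=0$. Hence
$$\Big\langle\xi,\sum_{q=3}^n(q+2)b_qv_{q-1}\Big\rangle=18b_4h_2+\sum_{p=3}^{n-2}\beta_ph_p+\sum_{q=n-1}^n(q+2)b_qh_q,$$
where
$$\beta_p=(p+2)b_p+(p+4)(p+1)b_{p+2}=z(p+1)b_{p+1}+2b_p+2(p+1)b_{p+2}.$$
The last equality uses $H_{p+1}(z)+pH_{p-1}(z)=zH_p(z)$.

By (13), $p!\,\beta_p^2\lesssim p^{-1/2}$. So (7) gives $\|\sum_{p\ge3}\beta_ph_p\|_2\lessapprox\ell^{-d/2}$. The two boundary terms have squared $L^2$ norm $O(n^{-1/2})$. Letting $n\to\infty$, we obtain
$$\big\|\langle\xi,D+2U\rangle-18b_4h_2\big\|_2\lessapprox\ell^{-d/2}.$$

Now $|b_2|/N\lesssim\Lambda$. Also $b_4=b_2(z^2-3)/12$, so that $2b_2^2+18b_2b_4=2b_2^2(3z^2-5)/4$. Centring (19), and using Proposition 4 and (18), we get
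$$\Big\|\frac\Theta{\sigma^2}-1-\frac{3z^2-5}{2\sqrt{2N}}\,\omega^2\chi\Big\|_1\lessapprox\frac\varepsilon{\sqrt N},$$
where $\chi=\sqrt{N/2}\,h_2$ and $\omega=|b_2|\sqrt{2/N}/\sigma\in[0,1]$.

By (1), $W=-\operatorname{sgn}(z)\,\omega\chi+W'$, where $W'$ collects the terms with $q\ge3$. By (7), (13) and (18),
$$\mathbb E(W')^2=1-\omega^2\lessapprox\varepsilon^2 .$$
Hence $\|\omega^2\chi+\operatorname{sgn}(z)W\|_2\le\omega(1-\omega)+\|W'\|_2\lessapprox\varepsilon$. We conclude that
$$\Big\|\frac\Theta{\sigma^2}-1-\frac\kappa2W\Big\|_1\lessapprox\frac\varepsilon{\sqrt N}.\tag{21}$$

**Step 3: Stein's equation.** Let $\psi$ be continuous with $|\psi|\le1$, or 1-Lipschitz. The equation
$$f'(y)-yf(y)=\psi(y)-\mathbb E\psi(Z)$$
has a $C^1$ solution with $|f'|\le4$ [NP1, Chapter 3]. By (20) and (21),
$$\Big|\mathbb E\psi(W)-\mathbb E\psi(Z)+\frac\kappa2\mathbb E[Wf'(W)]\Big|\lessapprox\frac\varepsilon{\sqrt N}.\tag{22}$$
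The total variation norm of a finite signed measure on $\mathbb R$ is determined by continuous test functions. Since $|\kappa|\lesssim N^{-1/2}$, (22) already gives
$$(d_{TV}+d_W)(W,Z)\lessapprox N^{-1/2}.$$
This proves (4).

Next we replace $W$ by $Z$ in the correction term. With $M=(\log\ell)^2$,
$$\big|\mathbb E[Wf'(W)]-\mathbb E[Zf'(Z)]\big|\lesssim M\,d_{TV}(W,Z)+\mathbb E|W|\mathbf 1_{|W|>M}+\mathbb E|Z|\mathbf 1_{|Z|>M}.$$
Moreover,
$$|W|\mathbf 1_{|W|>M}\le2|W'|+2|\chi|\mathbf 1_{|\chi|>M/2},$$
and $\chi$ has exponential tails uniformly in $N$. So the difference above is $\lessapprox N^{-1/2}+\varepsilon\lesssim\varepsilon$.

Finally, Gaussian integration by parts and $yH_3=H_4+3H_2$ give
$$\mathbb E[H_3(Z)\psi(Z)]=\mathbb E\big[H_3(Z)(f'(Z)-Zf(Z))\big]=-3\,\mathbb E[H_2(Z)f(Z)]=-3\,\mathbb E[Zf'(Z)].$$
Substituting into (22) proves (2) for these $\psi$. It extends to Borel $\psi$ with $|\psi|\le1$, again because continuous functions determine the total variation norm.

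**Step 4: the constants.** For fixed $z\ne0$, the right side of (2) is $O(\ell^{-d/2}\log^C\ell)$. Taking suprema over indicators and over 1-Lipschitz functions gives, up to this error,
$$d_{TV}(W,Z)=\frac{|\kappa|}{12}\,\mathbb E|H_3(Z)|,\qquad d_W(W,Z)=\frac{|\kappa|}6\,\mathbb E|H_2(Z)| .$$
From $(H_{k-1}\phi)'=-H_k\phi$ we compute
$$\mathbb E|H_3(Z)|=\frac{2(1+4e^{-3/2})}{\sqrt{2\pi}},\qquad\mathbb E|H_2(Z)|=\frac4{\sqrt{2\pi e}} .$$
This proves (3). ∎
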